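\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}

\title{\textbf{Performance limits and optimal geometries for 3D-printed trench ion traps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
`Trench' ion traps, 3D-printed on a wafer, promise the confinement of a 3D trap together with the integration of a surface-electrode trap. The straight-walled designs proposed for them reach a quadrupole strength $C_2=0.40$ with a large octopole term, or $0.31$ with a small one. We determine exactly the largest $C_2$ that any axially uniform trap can have at a given numerical aperture (NA), with and without the requirement that the hexapole and octopole vanish. The optimum is always a `keyhole' trench. We then give two designs of finite height in which both anharmonic terms are exactly zero. A circular trench has $C_2=0.537$ at NA~0.5. This exceeds the value for ideal hyperbolic electrodes and is within 6\% of the limit. A four-electrode lobed trench is both stronger and deeper than each of the reference trench and wafer traps, at an NA of at least 0.45. All results are derived analytically for gapless electrodes.

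\section{Introduction}

Surface-electrode traps (SETs) can be built on wafers that carry optics and electronics, but they are shallow, anharmonic and inefficient. Quinn, Brown, Gardner and Allcock~\cite{Quinn} proposed printing electrode walls on such a wafer so that the ion sits in a trench. Their simulations showed that straight walls carrying stacked electrodes perform about as well as a 3D wafer trap.

Printed traps have since advanced quickly. Xu et al.~\cite{Xu} confined ions between four printed pillars. Taniguchi et al.~\cite{Taniguchi} designed a junction array with an RF rail suspended above the ion. Morrison et al.~\cite{Morrison} optimized freeform electrodes numerically against a model of gate error. Monolithic blade traps have also been etched from silica~\cite{Brucke}. These designs were found by symmetry arguments and numerical searches, which leave three questions open:
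\begin{itemize}
\item How much efficiency must be given up for a given optical access?
\item How much more does it cost to cancel the leading anharmonic terms when the trap is open on one side only, so that symmetry cannot remove them?
\item Can one open trench improve on the wafer traps of~\cite{Quinn} in depth, efficiency and harmonicity together?
\end{itemize}

The closest analytic work is that of Wesenberg~\cite{Wesenberg}, who mapped SETs conformally to a segmented cylinder and found their optimal strength and depth. We borrow that idea. The closed segmented cylinder is itself an old quadrupole design~\cite{Hayashi}, and analytic models exist for rod and wafer traps~\cite{Janik,Madsen}. Schmied et al.~\cite{Schmied} optimized patterns on a fixed plane by linear programming, and observed that the optimum uses only full RF and ground. Our contribution is to optimize over the shape of the electrodes as well, under optical and multipole constraints. The main mathematical tool is Schur's coefficient theorem~\cite{Schur}.

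In section~\ref{sec:perf} we define the figures of merit and bound them for an arbitrary cross-section. In section~\ref{sec:geom} we find the optimal cross-section, construct two finite trenches and compare them with earlier traps. In section~\ref{sec:print} we discuss what printing them would involve. We report no simulations or experiments.

\section{\label{sec:perf}Quantifying Trap Performance}

We consider traps that are uniform along their axis. Position in the cross-section is $z=x+iy$, with the ion at the origin and $x$ pointing away from the substrate. Lengths are in units of the minimum ion-electrode separation $r_0$. RF electrodes are at unit voltage and all others at zero, so the potential obeys $0<V<1$ in the vacuum. This also covers intermediate voltages and balanced drives, if the unit is the largest voltage difference. Around the ion,
\begin{equation}
V=V_{\rm off}+\re f(z),\qquad f(z)=\sum_{n\ge2}c_nz^n .
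\end{equation}
As in~\cite{Quinn}, the quadrupole, hexapole and octopole strengths are
\[
C_2=|c_2|,\qquad C_3'=|c_3/c_2|,\qquad C_4'=|c_4/c_2| .
\]
Ideal hyperbolic electrodes have $C_2=1/2$. A trap has an NA of at least $\sin\alpha$ if the wedge $|\arg z|<\alpha$ is empty.

The pseudopotential is $U_0|\xi|^2$, where $\xi=f'(z)/2c_2$ and $U_0=m\omega^2r_0^2/2$. We use the operating point of~\cite{Quinn}: $^{40}$Ca$^+$, a secular frequency $\omega/2\pi=4$\,MHz, $r_0=75\,\mu$m and no DC fields. This gives $U_0=0.7358$\,eV. The depth $D$ is the level at which the well first reaches a saddle point or an electrode. Equivalently $D=U_0R^2$, where $R$ is the largest radius such that $\xi$ maps a neighbourhood of the ion one-to-one onto $|\xi|<R$.

\subsection{Limits on Efficiency}

Let $K$ be a simply connected region of vacuum that contains the ion and is symmetric about the $x$ axis. Let $z=\psi(w)$ map the unit disk conformally onto $K$, with $\psi(0)=0$ and $\psi'(0)=\rho>0$. Define real numbers $\mu$ and $\nu$ by
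\begin{equation}\label{eq:psi}
\psi(w)^2=\rho^2w^2\,(1+\mu w+\nu w^2+\dots).
\end{equation}
Put $v=V_{\rm off}-1/2$ and $s=\sin\pi v$, and consider
\begin{equation}\label{eq:G}
G=\frac{\sin(\pi f/2)}{\cos(\pi v+\pi f/2)} .
\end{equation}
This is $\tan[\pi(v+f)/2]$ followed by the disk automorphism that sends $\tan(\pi v/2)$ to zero. It therefore maps the strip $0<V<1$ of the $f$ plane conformally onto $|G|<1$. As a function of $w$ it has a double zero at the origin, so by the Schwarz lemma $H=G/w^2$ satisfies $|H|\le1$. Conversely, any analytic $H$ with $|H|\le1$, together with any $|s|<1$, defines a potential on $K$ with $0<V<1$ and no field at the ion.

Write $H=h_0+h_1w+h_2w^2+\dots$ and $a=|h_0|$. With $X=\pi f/(2\cos\pi v)$, Eq.~\eqref{eq:G} reads $G=X+sX^2+O(X^3)$. Substituting Eq.~\eqref{eq:psi} gives
\begin{align}
C_2&=\frac{2}{\pi\rho^2}\,a\sqrt{1-s^2},\label{eq:C2}\\
c_3=0&\iff h_1=\mu h_0,\label{eq:c3}\\
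c_3=c_4=0&\iff h_1=\mu h_0\ \text{ and }\ h_2=(\nu+sh_0)h_0 .\label{eq:c4}
\end{align}

We use Schur's theorem~\cite{Schur} in the following form. For $a<1$, a function with $|H|\le1$ and prescribed $h_0,h_1$ exists if and only if
\begin{equation}\label{eq:S1}
|h_1|\le1-a^2 .
\end{equation}
One with prescribed $h_0,h_1,h_2$ exists if and only if
\begin{equation}\label{eq:S2}
\bigl|(1-a^2)h_2+\bar h_0h_1^2\bigr|\le(1-a^2)^2-|h_1|^2 .
\end{equation}
Equality makes $H$ a Blaschke product (a rational function with $|H|=1$ on the unit circle), of degree one in the first case and at most two in the second.

Three limits follow. First, $a\le1$ gives
\begin{equation}\label{eq:B1}
C_2\le\frac{2}{\pi\rho^2}.
\end{equation}
Second, for $\mu>0$, Eqs.~\eqref{eq:c3} and \eqref{eq:S1} give $\mu a\le1-a^2$, so
\begin{equation}\label{eq:B2}
C_2\le\frac{2a_*}{\pi\rho^2}\quad\text{if }C_3'=0,\qquad a_*=\sqrt{1+\mu^2/4}-\mu/2 .
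\end{equation}
Third, inserting Eq.~\eqref{eq:c4} into Eq.~\eqref{eq:S2} gives
\[
\left|\nu+sh_0+\frac{a^2\mu^2}{1-a^2}\right|\le\frac{1-a^2}{a}-\frac{a\mu^2}{1-a^2}.
\]
For $\nu\ge0$ and $a\le a_*$, the smallest $|s|$ allowed by this inequality is obtained with $h_0=-a$. It is
\[
S(a)=\max\left\{0,\ \frac{\nu}{a}+\frac{\mu^2}{1-a}-\frac{1-a^2}{a^2}\right\}.
\]
Hence
\begin{equation}\label{eq:B3}
C_2\le\frac{2}{\pi\rho^2}\ \max_{0<a\le a_*,\ S(a)\le1}a\sqrt{1-S(a)^2}\qquad\text{if }C_3'=C_4'=0 .
\end{equation}

All three limits are attained by electrodes on the boundary of $K$. For the first we take $H=-1$ and $s=0$. For the second we take $a=a_*$ and $s=0$, so that Eq.~\eqref{eq:S1} is an equality. At the maximum in the third, Eq.~\eqref{eq:S2} is an equality, since otherwise $s=0$ and $a$ could be increased. In each case $|G|=1$ on the unit circle, so $V$ is either 0 or 1 on the boundary, and \emph{a single RF voltage suffices}. The two ends of the strip map to the points of the circle with $\re G=-s$, and the RF electrodes are the arcs on which
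\begin{equation}\label{eq:rule}
\re G(e^{i\theta})>-s .
\end{equation}
The degree of $G$ is at most 2, 3 and 4 in the three cases, so at most four, six and eight gaps are needed.

Six gaps can also cancel both terms. Take
\begin{equation}\label{eq:six}
G=-w^2\,\frac{a_*+w}{1+a_*w},\qquad s=\mu+\frac{\nu}{a_*},
\end{equation}
provided $s<1$. Since $1-a_*^2=\mu a_*$, we have $H=-a_*(1+\mu w-a_*\mu w^2+\dots)$, which satisfies Eq.~\eqref{eq:c4}. Here the octopole is cancelled by the choice of the potential $V_{\rm off}$ at the ion.

\subsection{Limit on Depth}

Inside the well we may use $\xi=z+\dots$ as the coordinate. Then $V$ is harmonic in $|\xi|<R$ with the same coefficient $c_2$, and Eq.~\eqref{eq:B1} gives $C_2R^2\le2/\pi$. For a drive of amplitude $V_{\rm rf}$ and angular frequency $\Omega$, the Mathieu parameter is $q=4eV_{\rm rf}C_2/m\Omega^2r_0^2$ and $\omega=q\Omega/\sqrt8$. Thus $U_0=qeV_{\rm rf}C_2/4$, and
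\begin{equation}\label{eq:depthlimit}
D\le\frac{qeV_{\rm rf}}{2\pi}.
\end{equation}
Hyperbolic electrodes give $qeV_{\rm rf}/8$.

Equality holds for $f=(2/i\pi)\artanh w^2$ and $(1-w^4)\psi'(w)=R$, since then $\xi=Rw$. This $\psi$ is one-to-one, because its derivative with respect to $\artanh w$, which ranges over a convex strip, is $R/(1+w^2)$ and has positive real part. Its electrodes have a constant surface field, like the profiles used in high-voltage engineering. They leave no open wedge, but they suggest that a deep trench should keep $(1-w^4)\psi'$ nearly constant.

\section{\label{sec:geom}Trench Trap Geometries}

We consider three trenches. The first is the exact optimum in efficiency, the second is a finite version of it, and the third exchanges some efficiency for depth.

\subsection{Keyhole Trench}

In any trap with NA at least $\sin\alpha$, the vacuum contains the `keyhole'
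\[
K_\alpha=\{|z|<1\}\cup\{|\arg z|<\alpha\}.
\]
The limits \eqref{eq:B1}--\eqref{eq:B3} for $K_\alpha$ therefore hold for every such trap, whatever the number and shape of its electrodes. They are attained by a trench whose wall is the boundary of $K_\alpha$.

The keyhole is a gearlike domain in the sense of Goodman~\cite{Goodman}, and its map is elementary. With $k=\alpha/\pi<1$, define $\psi$ by
\begin{equation}\label{eq:keymap}
\frac{w\psi'}{\psi}=\sqrt{1+\frac{4k^2w}{(1-w)^2}},\qquad\psi(-1)=-1 .
\end{equation}
The function $w/(1-w)^2$ omits $(-\infty,-1/4]$ in the disk. The root therefore has positive real part, so $\psi$ is starlike and one-to-one.

On $w=e^{i\theta}$ the radicand is $1-k^2/\sin^2(\theta/2)$. Where it is positive $|\psi|$ is constant, which gives the circular wall. Where it is negative $\arg\psi$ is constant, which gives two rays. Near $w=1$ we have $\psi\propto(1-w)^{-2k}$, so the rays lie at $\pm\alpha$.

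Integrating Eq.~\eqref{eq:keymap} along $w=-t$ and substituting $u=2\sqrt t/(1+t)$ gives
\[
\ln\rho=2\int_0^1\frac{1-\sqrt{1-k^2u^2}}{u\sqrt{1-u^2}}\,du,\qquad \frac{d\ln\rho}{dk}=2\artanh k .
\]
Expanding Eq.~\eqref{eq:keymap} gives $\ln(\psi/\rho w)=2k^2w+(2k^2-k^4)w^2+\dots$. Together these yield
\begin{equation}\label{eq:key}
\rho=(1+k)^{1+k}(1-k)^{1-k},\qquad\mu=4k^2,\qquad\nu=4k^2+6k^4 .
\end{equation}

Equations~\eqref{eq:B1}--\eqref{eq:B3} with the values \eqref{eq:key} are our main result: they give the greatest efficiency of any axially uniform trap at a given NA. Table~\ref{tab:limits} lists some values. At NA~0.4, cancelling both anharmonic terms costs less than 5\% of the efficiency.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
NA & 0.4 & 0.5 & $1/\sqrt2$ & 1\\
\hline\hline
No multipole constraint & 0.615 & 0.602 & 0.561 & 0.377\\
\hline
$C_3'=0$ & 0.594 & 0.570 & 0.495 & 0.233\\
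\hline
$C_3'=C_4'=0$ & $\ge0.588$ & $\ge0.553$ & $\ge0.451$ & $\ge0.153$\\
\hline
\end{tabular}
\caption{The largest possible $C_2$. The last row evaluates the expression in Eq.~\eqref{eq:B3} at $a=a_*$, $a_*$, $0.82$ and $0.41$ respectively.}
\label{tab:limits}
\end{table}

\subsection{Circular Trench}

The walls of the keyhole are infinitely tall when NA $<1$. Removing everything above the mouth leaves a circular groove under a flat top, with vacuum $\{|z|<1\}\cup\{x>\cos\alpha\}$. This has the same $r_0$ and NA.

Put $\lambda=\pi/(2\pi-\alpha)$ and $\beta=\lambda\alpha$. The functions
\begin{equation}\label{eq:groove}
z=\frac{\sin(\vartheta-\alpha)}{\sin\vartheta},\qquad w=\frac{\sin\lambda(\vartheta-\alpha)}{\sin\lambda\vartheta}
\end{equation}
are linear in $\cot\vartheta$ and $\cot\lambda\vartheta$, so both are one-to-one on the strip $\alpha/2<\re\vartheta<\pi$. The first sends the edges of the strip to the circular wall and the flat top. The second sends both edges to $|w|=1$. Together they define $\psi$.

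With $\delta=\vartheta-\alpha$ we have $1/z=\cos\alpha+\sin\alpha\cot\delta$ and $1/w=\cos\beta+\sin\beta\cot\lambda\delta$. We eliminate $\delta$ using $\cot\delta=\lambda\cot\lambda\delta+\tfrac13(\lambda-\lambda^{-1})\tan\lambda\delta+O(\delta^3)$, and find
\begin{equation}
\rho=\frac{\sin\beta}{\lambda\sin\alpha},\qquad
\mu=2(\cos\beta-\rho\cos\alpha),\qquad
\nu=\tfrac34\mu^2+\tfrac23(\lambda^{-2}-1)\sin^2\beta .
\end{equation}

For NA~0.5 we have $\lambda=6/11$ and $\beta=\pi/11$, so $\rho=1.03302$, $\mu=0.12974$ and $\nu=0.13756$. The six-gap design \eqref{eq:six} then has $a_*=0.93723$ and $s=0.27652$, and Eq.~\eqref{eq:C2} gives
\begin{equation}
C_2=0.537,\qquad C_3'=C_4'=0 .
\end{equation}
This is 94\% of the limit $0.570$ for any hexapole-free trap with this NA.

By Eq.~\eqref{eq:rule}, the gaps solve a cubic in $\cos\theta$,
\[
\cos3\theta+2a_*\cos2\theta+a_*^2\cos\theta=s\,(1+a_*^2+2a_*\cos\theta),
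\]
with roots $|\theta|=36.36^\circ$, $138.18^\circ$ and $175.76^\circ$. Setting $\vartheta=\alpha/2+it$ in Eq.~\eqref{eq:groove} relates $\theta$ to the physical angle $\Theta=\arg z$:
\[
\tan\tfrac{\beta}{2}\cot\tfrac{\theta}{2}=\tanh\lambda t,\qquad\tan\tfrac{\alpha}{2}\cot\tfrac{\Theta}{2}=\tanh t .
\]
The RF electrodes are the two side walls $42.1^\circ<|\Theta|<138.9^\circ$ and a floor strip $|\Theta|>175.8^\circ$. The lips and the whole top surface are at RF ground.

This design is meant for applications limited by RF voltage or dissipation. It has a second RF null below the ion, since $G'$ vanishes between $w=-a_*$ and $0$, and we claim no depth advantage for it.

\subsection{Lobed Trench}

To gain depth we return to four electrodes and cancel the multipoles with the shape of the wall. Let
\begin{equation}\label{eq:lobed}
p(w)=b\,(1+\tau),\qquad b=\frac{w}{(1-\frac45w^4)^{1/4}},\qquad\tau=\frac{w^6}{50(1-w)} .
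\end{equation}
The factor $b$ describes a four-lobed cavity. The factor $1+\tau$ opens the upper lobe into a half-plane. The trap is
\begin{equation}
z=\frac{p(w)}{r_*},\qquad f=\frac{2}{i\pi}\artanh\!\left(e^{-2i\gamma}w^2\right),\qquad V_{\rm off}=\frac12,
\end{equation}
where $r_*=\min_\theta|p(e^{i\theta})|$. The RF electrodes are the arc $\gamma<\theta<\gamma+\pi/2$ and the opposite arc. For $\gamma=0$ the trap is anti-symmetric in the sense of~\cite{Quinn}. We take $\gamma=0.01$, which gives the upper RF electrode a finite width.

Since $p=w+O(w^5)$, we have $f=c_2z^2+O(z^6)$. The hexapole, octopole and decapole therefore vanish, and $C_2=2r_*^2/\pi$. It remains to bound $r_*$, the NA and the depth, and to check that the wall does not cross itself.

By symmetry we need only $w=e^{i\theta}$ with $0<\theta\le\pi$. There
\begin{gather*}
|b|=(1.64-1.6\cos4\theta)^{-1/8},\qquad
\varphi\equiv\arg b=\theta+\tfrac14\arctan\frac{4\sin4\theta}{5-4\cos4\theta},\\
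\tau=\frac{ie^{11i\theta/2}}{100\sin(\theta/2)},\qquad
T\equiv-50\re\tau=\frac{\sin(11\theta/2)}{2\sin(\theta/2)}=\frac12+\sum_{n=1}^5\cos n\theta .
\end{gather*}
In particular $\re(1+\tau)\ge0.89$. The slope $\varphi'=\re(1-\frac45w^4)^{-1}$ lies in $[5/9,5]$ and decreases on $[0,\pi/4]$.

\subsubsection{Efficiency}

We have $|p|\ge|b|(1-T/50)$. The function $T$ decreases on $[0,\pi/5]$ and never exceeds $1/(2\sin\frac\theta2)$. It is non-positive on $[2\pi/11,4\pi/11]$ and $[6\pi/11,8\pi/11]$. These facts give the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccccc|}
\hline
$\theta/\pi$ & $(0,\frac1{12}]$ & $[\frac1{12},\frac18]$ & $[\frac18,\frac16]$ & $[\frac16,\frac4{11}]$ & $[\frac4{11},\frac6{11}]$ & $[\frac6{11},1]$\\
\hline
$|b|\ge$ & 1.022 & 0.940 & 0.894 & 0.863 & 0.924 & 0.863\\
$T\le$ & 5.5 & 3.8 & 2.14 & 0.5 & 0.93 & 0.55\\
\hline
\end{tabular}
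\end{center}
Every column gives $|p|>0.853$, while $|p|=0.8598$ at $\theta=3\pi/4$. Hence
\begin{equation}\label{eq:rstar}
0.853<r_*<0.860,\qquad C_2>0.463 .
\end{equation}

\subsubsection{Optical Access}

We show that $\arg p\ge0.467$, which gives NA $\ge\sin0.467>0.45$.

On the circle, $w\,d\tau/dw=\tau\,(\frac{11}2+\frac i2\cot\frac\theta2)$. For $\theta\ge\pi/12$ its modulus is at most $0.5121$, and $|\tau|\le0.0767$. Thus
\begin{equation}\label{eq:star}
\frac{d\arg p}{d\theta}\ge\frac59-\frac{0.5121}{0.9233}>0\qquad(\pi/12\le\theta\le\pi).
\end{equation}
On $[0.25,\pi/12]$ we have $\varphi\ge\varphi(0.25)>0.467$ and $\im\tau>0$. This settles all $\theta\ge0.25$.

On $[0,0.25]$, let $\Delta(\theta)$ be the piecewise linear function with the values below. It bounds $0.467-\varphi$ from above at the nodes, and hence everywhere, because $\varphi$ is concave. It is enough to show that $\arg(1+\tau)\ge\Delta$, that is, $\cos(\frac{11}2\theta-\Delta)\ge100\sin\frac\theta2\sin\Delta$. This holds wherever $g=\frac1{50}\cos(\frac{11}2\theta-\Delta)-\theta\Delta$ is positive.
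\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
$\theta$ & 0 & 0.05 & 0.10 & 0.15 & 0.20 & 0.25\\
\hline
$\Delta$ & 0.467 & 0.259 & 0.150 & 0.086 & 0.039 & 0\\
$g\ge$ & 0.0178 & 0.0070 & 0.0034 & 0.0018 & 0.0019 & 0.0038\\
\hline
\end{tabular}
\end{center}
Between nodes the cosine term is concave. The quadratic term $-\theta\Delta$ falls below its chord by at most $1/80$ of the drop in $\Delta$. On the five intervals this is at most $0.0026$, $0.0014$, $0.0008$, $0.0006$ and $0.0005$. Each is less than both adjacent values of $g$, so $g>0$ throughout.

\subsubsection{Wall Shape}

For $0<\theta<\pi$ we now have $0<\arg p<\pi$, so the two mirror halves of the wall meet only at $\theta=\pi$. By Eq.~\eqref{eq:star}, the part with $\theta\ge\pi/12$ does not cross itself.

Next, $|p|$ strictly decreases on $(0,\pi/8]$. To see this, note that
\[
-\frac{d\ln|b|}{d\theta}=\frac{0.8\sin4\theta}{1.64-1.6\cos4\theta}
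\]
exceeds $3\theta$ on $(0,\pi/12]$ and $0.48$ on $[\pi/12,\pi/8]$. Since $|1+\tau|^2=1-T/25+|\tau|^2$ and $|\tau|$ decreases, we also have
\[
\frac{d\ln|1+\tau|}{d\theta}\le\frac{|T'|}{50\times0.89^2}\le\min(1.39\,\theta,\ 0.38).
\]

It remains to separate $(0,\pi/12]$ from $[\pi/8,\pi]$. On the first interval $|p|>0.944$. There also $\varphi\le\min(5\theta,0.477)$, so
\[
\re p=|b|\left[\cos\varphi\,\re(1+\tau)-\sin\varphi\,\im\tau\right]\ge1.022\,(0.888\times0.89-0.101)>0.70 .
\]
Every point of the second interval violates one of these two inequalities:
\begin{itemize}
\item On $[\pi/8,\pi/6]$, $T\ge1/2$ and $|\tau|<0.052$, so $|p|<|b|<0.941$.
\item On $[\pi/6,\pi/3]$, $|p|<0.895\times1.039<0.93$.
\item On $[\pi/3,\pi]$, $\re p<0.68$. Here $|b\tau|<0.03$. Up to $\theta=\pi/2-0.2$ we have $\re b\le1.084\cos0.932<0.65$, and beyond it $\re b\le1.496\sin0.429<0.65$.
\end{itemize}
The wall is therefore a simple curve. A small arc around the simple pole at $w=1$ maps to a large, nearly semicircular arc that closes it. By the argument principle, $p$ maps the disk one-to-one onto the region above the wall.

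\subsubsection{Depth}

We first show that $Q=(1-w^4)p'$ has no negative Taylor coefficient. Write $b'=(1-\frac45w^4)^{-5/4}=\sum_jd_jw^{4j}$, so that $d_0=1$ and $d_j=d_{j-1}(4j+1)/5j$. The coefficient of $w^n$ in $b\tau$ is $\sigma_n/50$, where
\[
\sigma_n=\sum_{4j+7\le n}\frac{d_j}{4j+1}
\]
is non-decreasing in $n$. Thus $b\tau$ contributes $e_n=[n\sigma_n-(n-4)\sigma_{n-4}]/50\ge0$ to the coefficient of $w^{n-1}$ in $Q$. The only negative contributions come from $b$, and equal $d_j-d_{j-1}$ at $n=4j+1$. The first few are outweighed as follows.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$j$ & 1 & 2 & 3 & 4 & 5\\
\hline
$d_{j-1}-d_j$ & 0 & 0.10 & 0.120 & 0.117 & 0.10608\\
$e_{4j+1}$ & 0 & 0.18 & 0.132 & 0.130 & 0.12920\\
\hline
\end{tabular}
\end{center}
For $j\ge6$ we have $d_{j-1}-d_j<d_5/5<0.1114$, while $e_{4j+1}\ge4\sigma_{25}/50>0.1119$. This proves the claim.

It follows that $|Q|\le Q(0.78)<1.1314$ on the circle $|w|=0.78$. The field is
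\[
|\xi|=\frac{|w|}{r_*\,|1-e^{-4i\gamma}w^4|\,|p'|}.
\]
For $0<u<1$, the derivative of $\ln|1-ue^{i\chi}|$ with respect to $\chi$ has modulus at most $u/(1-u^2)$. With $u=0.78^4$, the rotation by $4\gamma$ therefore increases the denominator by a factor of less than $1.0174$. On this circle, using Eq.~\eqref{eq:rstar},
\[
|\xi|>\frac{0.78}{0.860\times1.1314\times1.0174}>0.787 .
\]
The only zero of $\xi$ is the simple one at the ion. By Rouch\'e's theorem, $\xi$ takes each value of modulus below $0.787$ exactly once inside the circle. Hence $R\ge0.787$ and
\begin{equation}
D>0.45\ \text{eV}.
\end{equation}

\subsection{Comparison Geometries}

The same limits bound whole families of established traps.

For a SET, $K$ is the half-plane $x>-1$ and $\psi=2w/(1-w)$, so $\rho=\mu=2$. Equation~\eqref{eq:B1} recovers the known maximum $C_2=1/2\pi=0.159$~\cite{Wesenberg}. Equation~\eqref{eq:B2} shows that a hexapole-free SET has $C_2\le(\sqrt2-1)/2\pi=0.066$. A keyhole with the same NA of 1, which is a semicircular groove, reaches $0.233$ without a hexapole.

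A rectangular trench of any height contains the half-strip $x>-1$, $|y|<1$. Its map is $w=(t-t_0)/(t+t_0)$, with $t=\sinh[\pi(z+1)/2]$ and $t_0=\sinh(\pi/2)$. This gives $\rho=(4/\pi)\tanh(\pi/2)$ and $\mu=2\sech^2(\pi/2)$, so a hexapole-free rectangular trench has $C_2\le0.399$. The value $0.40$ in~\cite{Quinn} is thus already at the limit for that shape, and no other electrode pattern on those walls could approach our designs.

Rod and blade traps commonly remove low multipoles by four-fold symmetry~\cite{Xu,Brucke}. Four open wedges at right angles give a region with map $\psi(w^4)^{1/4}$, where $\psi$ is the keyhole map for half-angle $4\alpha$. At NA~0.5, Eq.~\eqref{eq:B1} gives $C_2\le(2/\pi)(5/3)^{-5/6}3^{1/6}<0.500$. The circular trench is more efficient than every axially uniform trap of this kind, although it has one opening rather than four.

For the suspended-rail trap, the parameters in~\cite{Taniguchi} ($^{171}$Yb$^+$, $q=0.15$, 190\,V, 44.3\,MHz, ion height $82.3\,\mu$m) imply $C_2\approx0.18$. Its rail provides a higher vertical barrier than our trenches, but obstructs the view from above. The freeform traps of~\cite{Morrison} vary along their axis and target gate error, so they lie outside this comparison.

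\subsection{Summary}

Table~\ref{tab:summary} compares our finite designs with the stacked trench and wafer traps of~\cite{Quinn}, and Table~\ref{tab:dims} gives their dimensions. The other representative traps in that work have depths of at most $0.23$\,eV and $C_2\le0.24$. Its values may be uncertain by several percent, since it lists $C_2=0.17$ for SETs where the exact maximum is $0.159$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|cc|cc|cc|}
\hline
&\multicolumn{2}{c|}{Stacked~\cite{Quinn}}&\multicolumn{2}{c|}{Wafer~\cite{Quinn}}&\multicolumn{2}{c|}{This work}\\
\hline
& Sym & Anti & Sym & Anti & Circular & Lobed\\
\hline\hline
Depth (eV) & 0.33 & 0.22 & 0.16 & 0.39 & -- & $>0.45$\\
\hline
Quadrupole ($C_2$) & 0.31 & 0.40 & 0.35 & 0.39 & 0.537 & $>0.46$\\
\hline
Hexapole ($C_3'$) & 0.020 & 0.008 & 0.000 & 0.001 & 0 & 0\\
\hline
Octopole ($C_4'$) & 0.024 & 0.407 & 0.344 & 0.007 & 0 & 0\\
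\hline
\end{tabular}
\caption{Performance at equal ion-electrode separation and secular frequency.}
\label{tab:summary}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}
\hline
Trap & NA & Approximate dimensions ($\mu$m)\\
\hline\hline
Circular & 0.5 & height 140, diameter 150, mouth 75, RF floor strip 11\\
\hline
Lobed & $>0.45$ & top 103 above ion, floor 132 below, width 260,\\
& & upper gap 266 from centre line\\
\hline
\end{tabular}
\caption{Dimensions of the two finite trenches for $r_0=75\,\mu$m.}
\label{tab:dims}
\end{table}

The natural reference is the symmetric stacked trench, the only representative trench in~\cite{Quinn} with both anharmonic terms small. It is $300\,\mu$m tall, and from its dimensions we infer an NA of about $0.45$. The circular trench reaches the same secular frequency with 58\% of its RF voltage, or a third of the dissipation for an equal load, at less than half the height. The lobed trench is at least 48\% stronger and 36\% deeper. It also exceeds the best depth and the best quadrupole strength among the reference traps by at least 15\% each.

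\section{\label{sec:print}3D Printing}

Both finite trenches are similar in size to structures already made by two-photon printing~\cite{Quinn,Xu}, and neither needs thru-wafer machining. Their overhanging walls are harder to metalize than straight ones. In the circular trench every point of the wall is joined to the mouth by a chord, so directional deposition from several angles can reach it, though only at grazing angles under the lips. The lobed trench has shadowed surfaces and would probably need conformal coating.

The exact zeros in Table~\ref{tab:summary} refer to ideal electrodes with negligible gaps. Moving one gap by $\delta\theta$ changes each Taylor coefficient of $f$ in $w$ by at most $|\delta\theta|/\pi$, as the Poisson integral shows. For the circular trench, we estimate from this that a $1\,\mu$m error restores anharmonic terms of order $0.01$. The practical gain in harmonicity will therefore depend on printing accuracy. The gain in $C_2$ is much larger than errors of this size. A deliberate change of shape, such as rounded lips, can be allowed for by using its own $\rho$, $\mu$ and $\nu$ in Eq.~\eqref{eq:six}.

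We have not treated junctions, axial segmentation or windows in the floor for integrated optics. Equal $r_0$ also need not mean equal heating, particularly in the circular trench, where the entire curved wall is at that distance.

\section{Conclusion}

The efficiency of an axially uniform RF trap has an exact limit set by its NA and by the multipoles that must vanish, and a keyhole trench driven by one RF voltage attains it. A circular groove comes within 6\% of that limit at NA~0.5. A lobed trench improves on the reference trench and wafer traps in depth and strength together, with no hexapole or octopole. We have not shown that its depth is optimal, and the greatest depth available at a given NA and efficiency remains open.

\end{document}
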